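\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\A{\mathbb{A}}
\def\G{\mathbb{G}_m}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\K{{\rm op}K_T}
\def\bT{\mathbf{T}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cU{\mathcal{U}}
\DeclareMathOperator{\Tor}{Tor}

\title[The Chang--Skjelbred property over an arbitrary field]
{The Chang--Skjelbred property and GKM theory in equivariant operational $K$-theory over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

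\begin{abstract}
Gonzales proved that, in characteristic zero, the equivariant operational $K$-theory of a complete scheme with torus action has the Chang--Skjelbred property. We prove this over every field, with integer coefficients, for all schemes with enough limits, complete or not. We also determine the image of the restriction to the fixed locus: it is cut out by one relation for each of finitely many flat families of invariant curves. This removes the finiteness hypotheses from GKM theory in this setting. Resolution of singularities is replaced by envelopes built from Hilbert quotients of toric varieties. Examples show that the hypothesis on limits cannot be dropped, and that the Vezzosi--Vistoli reconstruction theorem fails for the operational $K$-theory of singular varieties.
\end{abstract}

\maketitle

\section{Introduction and motivation}

Let a split torus $T$ act on a scheme $X$. A principle going back to Chang and Skjelbred \cite{CS} says that, in good cases, an equivariant cohomology class on $X$ is determined by its restriction to the fixed locus $X^T$, and that all obstructions to extending a class from $X^T$ come from orbits of dimension one. When there are finitely many fixed points and finitely many such orbits, $X$ is called \emph{$T$-skeletal}, and the obstructions are the congruences of Goresky, Kottwitz and MacPherson \cite{GKM}. For smooth projective varieties, the principle holds in rational Chow groups by Brion \cite{Br}, and in integral $K$-theory by Vezzosi and Vistoli \cite{VV}.

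For singular schemes, the natural setting is the equivariant operational $K$-theory $\K(X)$ of Anderson and Payne \cite{AP}, who computed it for toric varieties. The general result is due to Gonzales.

\medskip
\noindent{\bf CS property and GKM theorem} (\cite[Proposition 3.7, Theorems 4.4 and 5.4]{Go}){\bf .}
{\em Let $X$ be a complete $T$-scheme over an algebraically closed field of characteristic zero. The restriction $i_T^*:\K(X)\to\K(X^T)$ is injective. A class lies in its image exactly when it extends to $X^H$ for every subtorus $H$ of codimension one. If $X$ is $T$-skeletal, the image is defined by the GKM congruences.}
\medskip

This leaves three questions. The first concerns the ground field. The proof uses a smooth equivariant envelope of $X$, and so rests on resolution of singularities. The later work of Anderson, Gonzales and Payne has the same restriction; see \cite[Section 2]{AGP} for the difficulty in using alterations instead, even with rational coefficients. In positive characteristic, equivariant resolutions are available only for special classes, such as $T$-varieties of complexity at most three \cite{MN}. The second question is how far completeness can be relaxed. The third is how to describe the image when $X$ is not $T$-skeletal. For $T=\G$, for instance, the CS property says nothing about it.

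We address all three. Our substitute for completeness is adapted from a condition that Vezzosi and Vistoli impose on smooth schemes \cite[Section 5]{VV}. Say that a one-parameter subgroup $\lambda$ of $T$ \emph{has limits} on a $T$-scheme $Y$ if $\lim_{t\to0}\lambda(t)y$ exists in $Y$ for every $y\in Y(\bar k)$.

\begin{dfn}
A $T$-scheme $X$ has {\bf enough limits} if, for each irreducible component of $X$, the one-parameter subgroups having limits on that component are not contained in a finite union of hyperplanes.
\end{dfn}

Complete schemes have enough limits. So do schemes that are proper over a base with trivial action, or over an affine $T$-variety with an attractive fixed point.

For a closed subgroup $H\subset T$, let $S_H\subset R(T)$ be the multiplicative set generated by the elements $1-e^\chi$ with $\chi$ nontrivial on $H$, and put $S=S_T$. Over an \emph{arbitrary} field we prove the following.

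\begin{enumerate}[(I)]
\item \emph{Localization} (Theorem \ref{loc.thm}). For every $T$-scheme $X$, the restriction $\K(X)\to\K(X^H)$ becomes an isomorphism after inverting $S_H$. In particular, each $u\in\K(X^T)$ has a unique extension $\tilde u\in S^{-1}\K(X)$.
\smallskip
\item \emph{The CS property} (Theorem \ref{cs.thm}). If $X$ has enough limits, then $i_T^*$ is injective, and its image consists of the classes that extend to $X^H$ for every subtorus $H$ of codimension one.
\smallskip
\item \emph{GKM theory without finiteness hypotheses} (Theorem \ref{gkm.thm}). If $X$ has enough limits, there are finitely many flat proper families of invariant curves $\pi_j:C_j\to E_j$, with maps $f_j:C_j\to X$, such that the sequence
\[
0\to\K(X)\xrightarrow{\ i_T^*\ }\K(X^T)\longrightarrow\bigoplus_j\frac{S^{-1}\K(E_j)}{\K(E_j)}
\]
is exact. The last map sends $u$ to the classes of the elements $\pi_{j*}f_j^*\tilde u$.
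\end{enumerate}

Statement (III) is new in characteristic zero as well. For a $T$-skeletal variety the $E_j$ are points, and (III) is the GKM theorem (Corollary \ref{gkm.cor}). The closest precedents are the relations of Evain \cite{Ev} and Braden--Chen--Sottile \cite{BCS} for Chow rings of smooth projective varieties with finitely many fixed points. Those relations come from integrating over invariant subvarieties. On a singular variety such integrals do not suffice, even if $X^T$ is finite: one has to retain classes on the bases $E_j$ (Example \ref{elliptic.ex}).

The idea of the proof is to resolve singularities only in the direction of the orbits. An embedded $T$-variety is replaced by a union of fibres of an invariant map $Z\to\cH$, where $Z$ is a smooth \emph{toric} variety. This union may be very singular, but it inherits the Bia{\l}ynicki-Birula decomposition of $Z$. Section 3 constructs these models and uses them to divide operational classes by elements of $S$. Sections 4 and 5 prove (I)--(III), and Section 6 discusses the hypothesis on limits. The appendix contains the criterion used to verify the operational axioms.

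\section{Conventions and notation}

\subsection*{Conventions}
The field $k$ is arbitrary, and $T$ is a split torus over $k$. Schemes are separated and of finite type over $k$. Varieties are integral, and subvarieties are closed. Morphisms, sheaves and complexes on $T$-schemes are equivariant. Toric varieties are given by fans, and $T$ acts on them through a homomorphism to the dense torus.

A $T$-scheme is \emph{$T$-quasi-projective} if it is locally closed in the space of lines $\P(M)$ of a representation $M$. A \emph{modification} of a $T$-variety $V$ is a proper birational morphism to $V$ from a $T$-quasi-projective variety. An \emph{envelope} of $Y$ is a proper morphism $Y'\to Y$ such that each invariant subvariety of $Y$ is the birational image of an invariant subvariety of $Y'$.

\subsection*{Notation}
Let $\Delta$ be the character group of $T$, and put $R=R(T)=\Z[\Delta]$. We write $K^T(Y)$ and $K_T(Y)$ for the Grothendieck groups of equivariant coherent sheaves and of equivariant vector bundles. An element of $\K(X)$ is a family of endomorphisms of the groups $K^T(Y)$, one for each morphism $Y\to X$, commuting with proper pushforward, flat pullback, and the refined Gysin maps of regular embeddings \cite[Section 4]{AP}. If $X$ is smooth, then $\K(X)=K_T(X)=K^T(X)$.

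A \emph{pair} $(L,\sigma)$ on $Y$ is a line bundle with an invariant section. Its Gysin map $\sigma^!:K^T(Y)\to K^T(\{\sigma=0\})$ sends $[\cF]$ to the class of the complex $L^{-1}\otimes\cF\to\cF$. This is the refined Gysin map of the zero section of $L$. Taking $\sigma=0$, we see that operational classes commute with multiplication by line bundles. In particular they are $R$-linear.

We use the following facts, which hold over any field.

\begin{enumerate}[(K1)]
\item \cite{Th1} For $W\subset Y$ closed and invariant, the sequence $K^T(W)\to K^T(Y)\to K^T(Y\setminus W)\to0$ is exact. One has $K^T(Y_{\rm red})=K^T(Y)=K^T(Y\times M)$, and $K^T(Y\times\P(M))$ is a finite direct sum of copies of $K^T(Y)$. If $T$ acts trivially on $Y$, then $K^T(Y)=K(Y)\otimes R$. On a $T$-quasi-projective scheme, coherent sheaves are quotients of vector bundles, and perfect complexes are represented by bounded complexes of vector bundles.

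\item \cite{Su}, \cite[Section 2]{AP} Every $T$-variety has a modification. The $R$-module $K^T(Y)$ is generated by the classes $[\O_V]$ of the invariant subvarieties. Suppose that for each such $V$ we choose a proper map $V'\to V$ that is an isomorphism over a dense open set. Then, by Noetherian induction, the images of the classes $[\O_{V'}]$ generate $K^T(Y)$, and finitely many of the $V'$ form an envelope of $Y$.

\item \cite[Sections 2 and 5]{AP} For an envelope $Y'\to Y$, the sequences
\begin{gather*}
K^T(Y'\times_YY')\to K^T(Y')\to K^T(Y)\to0,\\
0\to\K(Y)\to\K(Y')\to\K(Y'\times_YY')
\end{gather*}
are exact.

\item \cite[Th\'eor\`eme 2.1]{Th2} The pushforward $K^T(Y^H)\to K^T(Y)$ becomes surjective after inverting $S_H$.
\end{enumerate}

\section{Toric models and divisibility in equivariant operational $K$-theory}

We begin with the Hilbert quotient of a toric variety, in the spirit of Kapranov, Sturmfels and Zelevinsky \cite{KSZ}. The same construction underlies the theory of Altmann and Hausen \cite{AH}.

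Let $Q$ be a smooth projective toric variety with dense torus $\bT$. Let $T'$ be the image of $T$ in $\bT$, let $O$ be the closure of $T'$ in $Q$, and fix a splitting $\bT=T'\times T''$. Let $V\subset Q$ be a $T$-invariant subvariety that meets $\bT$. Then $V\cap\bT=T'\times B^\circ$ for a subvariety $B^\circ$ of $T''$.

\begin{lem}\label{hilb.lem}
There is a projective variety $\cH$ with trivial $T$-action, containing $T''$ as a dense open subset, such that the closure $B$ of $B^\circ$ in $\cH$ has the following properties.
\begin{enumerate}[(i)]
\item The family of translates $bO$, for $b\in B^\circ$, extends to an invariant subvariety $U\subset V\times B$ that is flat over $B$.
\item There are a smooth projective toric variety $Z$, a birational toric morphism $Z\to Q$, and a $T$-invariant morphism $h:Z\to\cH$ such that $h^{-1}(B)$ maps into $V$, isomorphically over $V\cap\bT$.
\end{enumerate}
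\end{lem}

\begin{proof}
The translates of $O$ define a morphism $T''\to{\rm Hilb}(Q)$. Choose a projective toric compactification $\overline{T''}$, and let $\cH$ be the closure of the graph in $\overline{T''}\times{\rm Hilb}(Q)$. The torus $\bT$ acts on $\cH$, and $T'$ acts trivially. Let $\cU\subset Q\times\cH$ be the universal family.

Let $D\to\cH$ be a morphism from a variety, and assume that the preimage $D^\circ$ of $T''$ is nonempty. Then $\cU\times_\cH D$ is flat over $D$, and its part over $D^\circ$ is isomorphic to $O\times D^\circ$. Since $O$ is geometrically integral,
\begin{equation}\label{dense.eq}
\cU\times_\cH D\ \text{ is a variety with dense open subset }\ T'\times D^\circ.
\end{equation}
Taking $D=B$ gives (i), with $U=\cU\times_\cH B$.

Taking $D=\cH$ shows that $\cU$ is the closure of an orbit isomorphic to $\bT$, inside a projective space with linear $\bT$-action. A smooth projective fan refining the normal fan of the weight polytope of this orbit gives a toric variety $Z$ with a birational $\bT$-morphism to $\cU$. Let $Z\to Q$ and $h:Z\to\cH$ be the two projections. Then $h^{-1}(B)=Z\times_\cU U$ maps into $V$. The preimage of $\bT\subset Q$ in $Z$ is $\bT$, where $h$ is the projection to $T''$. This proves (ii).
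\end{proof}

A smooth projective toric variety $Z$ is covered by finitely many standard charts, each of which is a representation of $T$. Call $\lambda$ \emph{generic for $Z$} if it pairs nontrivially with every nonzero weight of these representations. In that case $Z^\lambda=Z^T$.

\begin{dfn}
A {\bf model} is an invariant open subscheme $Y$ of a scheme $h^{-1}(B)\subset Z$, where
\begin{enumerate}[(1)]
\item $Z$ is a smooth projective toric variety;
\item $h:Z\to\cH$ is a $T$-invariant morphism, and $B$ is a closed subscheme of $\cH$;
\item some $\lambda$ that is generic for $Z$ has limits on $Y$.
\end{enumerate}
\end{dfn}

If $D\subset Z$ is a prime toric divisor, then $Y\cap D$ is again a model, with ambient variety $D$.

The next result expresses the decomposition of Bia{\l}ynicki-Birula \cite{BB} through correspondences. For smooth projective varieties this method is well known; see \cite{Bro}.

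\begin{prop}\label{model.prop}
Let $Y$ be a model. There are a $T$-scheme $\Gamma$, a morphism $p:\Gamma\to Y$, a proper morphism $q:\Gamma\to Y^T$, and a map $p^!:K^T(Y)\to K^T(\Gamma)$ commuting with $\K(Y)$, such that
\[
\Phi=q_*p^!:K^T(Y)\longrightarrow K^T(Y^T)=K(Y^T)\otimes R
\]
is an isomorphism of $R$-modules. In particular, the elements of $S$ act injectively on $K^T(Y)$.
\end{prop}

\begin{proof}
For $z\in Z(\bar k)$, write $z^0$ and $z^\infty$ for the limits of $\lambda(t)z$ at $0$ and at $\infty$. The three points have the same image under $h$. Since $Y$ is open and invariant in $h^{-1}(B)$, and $\lambda$ has limits on $Y$, we have
\begin{equation}\label{flow.eq}
z^\infty\in Y\ \Longrightarrow\ z\in Y\ \Longleftrightarrow\ z^0\in Y.
\end{equation}

Embed $Z$ in $\P(M)$, and let $M=\bigoplus_{a\in\Z}M_a$ be the weight decomposition for $\lambda$. Put $F_a=Z^T\cap\P(M_a)$, and let $\Omega_a\subset Z$ be the open set where the $M_a$-component is nonzero. The sets
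\[
Z_a^+=\{z^0\in F_a\}=\Omega_a\cap\P(M_{\ge a}),\qquad
Z_a^-=\{z^\infty\in F_a\}=\Omega_a\cap\P(M_{\le a})
\]
are closed in $\Omega_a$. Give them the reduced structure. Split a standard chart as $A_+\times A_0\times A_-$ according to the signs of the $\lambda$-weights. If $A_0\subset F_a$, the limit maps $\pi_a^\pm:Z_a^\pm\to F_a$ restrict over $A_0$ to the projections $A_\pm\times A_0\to A_0$. So they are locally trivial fibrations whose fibres are representations.

Let $\Gamma_a\subset Z\times F_a$ be the closure of the graph of $\pi_a^-$, with projections $p_a$ and $q_a$. Note that $hp_a=hq_a$.

\smallskip
\emph{Step 1: $q_a^{-1}(Y\cap F_a)$ is an open subscheme of $p_a^{-1}(Y)$.}
Both are open in $(hp_a)^{-1}(B)$. So we must show that $z\in Y$ whenever $(z,x)\in\Gamma_a(\bar k)$ and $x\in Y$.

Write $(z,x)$ as the limit of a $\bar k((\epsilon))$-point of the graph, with first coordinate $z(\epsilon)=[\sum_{b\le a}v_b(\epsilon)]$ and $v_a\neq0$. For $v_b\ne0$, let $n_b$ be its order and $w_b\in M_b\otimes\bar k$ its leading coefficient. For $r\in\Q$ put
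\[
z_r=\lim_{\epsilon\to0}\lambda(\epsilon^{-r})z(\epsilon)\in Z(\bar k).
\]
Then $z_r=[\sum w_b]$, where the sum runs over the indices $b$ that minimize $n_b-rb$. Hence $z_0=z$, and $z_r=x$ for $r\gg0$. The function $r\mapsto z_r$ is constant between finitely many break points. For small $\delta>0$ we have $z_{r+\delta}=(z_r)^\infty$ and $z_{r-\delta}=(z_r)^0$. Letting $r$ decrease and applying \eqref{flow.eq} at each break point, we find that all the $z_r$ lie in $Y$.

\smallskip
\emph{Step 2: definition of $\Phi$.}
Put $\Gamma=\bigsqcup_aq_a^{-1}(Y\cap F_a)$. It is proper over $Y^T=\bigsqcup_aY\cap F_a$, and it maps to $Y$ by Step 1. Set
\[
p_a^![\cF]=\sum_i(-1)^i[\Tor_i^Z(\O_{\Gamma_a},\cF)]\big|_{\Gamma},\qquad\Phi_a=q_{a*}p_a^!.
\]
The map $p_a^!$ is the flat pullback to $\Gamma_a\times Y$, followed by the refined Gysin map of the diagonal of $Z$ and an open restriction. It therefore commutes with $\K(Y)$. Let $p^!=(p_a^!)_a$, so that $\Phi=(\Phi_a)_a$.

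\smallskip
\emph{Step 3: $\Phi$ is triangular.}
Let $Y_a=Y\cap\P(M_{\ge a})$, and let $N_a$ be the image of $K^T(Y_a)$ in $K^T(Y)$. Since $p_b(\Gamma_b)\subset\P(M_{\le b})$, we have $\Phi_b(N_a)=0$ for $b<a$.

By \eqref{flow.eq}, the set $Y_a\setminus Y_{a+1}$ equals $(\pi_a^+)^{-1}(Y\cap F_a)$. Let $\xi\in K^T(Y_a)$. By (K1), local triviality and Noetherian induction, its restriction to this set is $(\pi_a^+)^*\eta$ for some $\eta\in K^T(Y\cap F_a)$. Every $\eta$ arises from some $\xi$.

We claim that $\Phi_a\xi=\eta$. The set $p_a^{-1}(Y_a)$ lies over $F_a$, so we may compute over $\Omega_a$. There $p_a$ identifies $\Gamma_a$ with $Z_a^-$. Near $F_a$, the subscheme $Z_a^-$ is cut out by the coordinates of $A_+$. These form a regular sequence on any sheaf $(\pi_a^+)^*\cF$, with quotient $\cF$. This proves the claim.

If $\eta=0$, then $\xi$ comes from $K^T(Y_{a+1})$. Thus $\Phi_a$ induces an isomorphism $N_a/N_{a+1}\to K^T(Y\cap F_a)$, and $\Phi$ is an isomorphism.
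\end{proof}

\begin{lem}\label{exist.lem}
Let $X$ have enough limits. Let $V$ be a $T$-variety over $X$, with a pair $(L,\sigma)$. There are a model $Y\subset Z$ proper over $X$, an invariant open subscheme $Y^\circ\subset Y$, and a proper $X$-morphism $g:Y^\circ\to V$ such that:
\begin{enumerate}[(i)]
\item $g$ is an isomorphism over a dense open set, and $Y^\circ=Y$ if $V$ is proper over $X$;
\item $g^*(L,\sigma)$ is the restriction of a pair on $Z$ whose section either is zero or defines an effective toric divisor.
\end{enumerate}
\end{lem}

\begin{proof}
By (K2) we may assume that $V$ is $T$-quasi-projective. Writing $L$ as a quotient of two very ample bundles, we embed $V$ in some $\P(M)\times\P(M')$ so that $L=\O(1,-1)|_V$. The section $\sigma$ lifts this embedding to the total space of $\O(1,-1)$. The projective completion $Q_0$ of that line bundle is a smooth projective toric variety. Its zero section $D_0$ is a toric divisor, and $(L,\sigma)$ is the restriction of $(\O(D_0),1)$.

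In particular the pair extends to the closure of $V$ in $Q_0\times X$, so we may assume that $V$ is proper over $X$. After another modification, $V$ is also $T$-quasi-projective. Embed it in a toric variety $Q_0$ as above, and let $Q\subset Q_0$ be the smallest toric orbit closure containing $V$. Apply Lemma \ref{hilb.lem}(ii) to the closure of $V$ in $Q$, and let $Y$ be the preimage of $V$ in $h^{-1}(B)$.

Then $Y$ is proper over $X$, and its image lies in one irreducible component of $X$. Every $\lambda$ having limits on that component has limits on $Y$, by the valuative criterion. By hypothesis, one such $\lambda$ is generic for $Z$. So $Y$ is a model. The pullback of $(\O(D_0),1)$ to $Z$ has the form required in (ii).
\end{proof}

The next proposition takes the place of descent from a smooth envelope.

\begin{prop}\label{div.prop}
Let $X$ have enough limits, and let $s\in S$ and $c\in\K(X)$.
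\begin{enumerate}[(i)]
\item If $sc=0$, then $c=0$.
\item If $c(K^T(Y))\subset sK^T(Y)$ for every model $Y$ proper over $X$, then $c\in s\cdot\K(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Proposition \ref{model.prop}, $c$ acts as zero on every model proper over $X$. For any $W\to X$, the $R$-module $K^T(W)$ is generated by classes $g_*[\O_{Y^\circ}]$ as in Lemma \ref{exist.lem}, by (K2). The class $c$ kills all of them.

(ii) On finite disjoint unions of models proper over $X$, define $d=s^{-1}c$. Since $s$ acts injectively, $d$ is well defined and commutes with pushforward between these schemes. We extend $d$ to all schemes over $X$, and then check that it is operational.

\smallskip
\emph{Step 1: schemes proper over $X$.}
Let $W$ be proper over $X$. By Lemma \ref{exist.lem} and (K2), there are envelopes $W'\to W$ and $W''\to W'\times_WW'$ whose sources are disjoint unions of models. By (K3), $K^T(W)$ is the cokernel of the difference of two pushforwards $K^T(W'')\to K^T(W')$. So $d$ descends to $K^T(W)$.

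Let $Y\to W$ be any proper map from a model. Choose an envelope $Y'$ of $Y\times_WW'$ that is a disjoint union of models. Then $Y'\to Y$ is an envelope, so $K^T(Y')\to K^T(Y)$ is onto. Hence $d$ commutes with $K^T(Y)\to K^T(W)$. This property characterizes $d$ on $W$. It also shows that $d$ commutes with pushforward between schemes proper over $X$.

\smallskip
\emph{Step 2: arbitrary schemes over $X$.}
Suppose first that $W$ is an invariant open subscheme of some $\overline W$ proper over $X$. The operator $d$ preserves the image of $K^T(\overline W\setminus W)$ in $K^T(\overline W)$, so it descends to $K^T(W)$.

Let $W_1\to W_2$ be a proper map between such schemes. In the closure of its graph in $\overline W_1\times_X\overline W_2$, the preimages of $W_1$ and of $W_2$ both equal the graph. Therefore $d$ commutes with the pushforward. The case of the identity map shows that $d$ does not depend on $\overline W$. Clearly $d$ commutes with open restriction.

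This case includes every $T$-quasi-projective $W\subset\P(M)$: take its closure in $\P(M)\times X$. Every $T$-scheme has a $T$-quasi-projective envelope, so the argument of Step 1 extends $d$ to all $W\to X$. The resulting operators commute with proper pushforward and open restriction, and they satisfy $sd=c$.

\smallskip
\emph{Step 3: $d$ is operational.}
By Proposition \ref{crit.prop}, it remains to show that $d$ commutes with the maps $\sigma^!$ and with pullback along the projections $W\times\P(M)\to W$. Both operations commute with proper pushforward and open restriction. By (K2) and Lemma \ref{exist.lem}, we may therefore assume that $W$ is a model $Y\subset Z$, and that the pair is as in Lemma \ref{exist.lem}(ii).

Since $sd=c$, any operation that commutes with $c$ also commutes with $d$, provided that $s$ acts injectively on its target. This applies to the pullback to $Y\times\P(M)$, by (K1). It applies to multiplication by a line bundle on $Y$, which covers the case $\sigma=0$. It also applies to $\sigma^!$ when $\sigma$ defines a prime toric divisor $D$, because $Y\cap D$ is a model.

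The remaining case follows by induction from the formula
\[
(\sigma_1\sigma_2)^!\xi=\sigma_1^!\xi+\sigma_2^!([L_1^{-1}]\xi),
\]
where both terms are pushed forward to $\{\sigma_1\sigma_2=0\}$. This formula is the kernel--cokernel sequence of the composite $(L_1L_2)^{-1}\otimes\cF\to L_1^{-1}\otimes\cF\to\cF$.
\end{proof}

\section{The localization theorem and the Chang--Skjelbred property}

The following extends \cite[Theorem 4.1]{Go} to every field.

\begin{thm}\label{loc.thm}
Let $X$ be a $T$-scheme and $H\subset T$ a closed subgroup. Then the restriction $S_H^{-1}\K(X)\to S_H^{-1}\K(X^H)$ is an isomorphism.
\end{thm}

\begin{proof}
Suppose first that $X$ is locally closed in $P=\P(M)$. The fixed scheme $P^H$ is a disjoint union of linear subspaces, and $X^H=X\times_PP^H$. Let $i:P^H\to P$ be the inclusion. By (K4), there are $s\in S_H$ and $\gamma\in K_T(P^H)$ with $i_*\gamma=s$ in $K_T(P)$. For $u\in\K(X^H)$, define $J(u)\in\K(X)$ by
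\[
J(u)\xi=i_*\big(u(\gamma\cdot i^!\xi)\big)\qquad(Y\to X,\ \xi\in K^T(Y)).
\]
If $u$ is the restriction of $c\in\K(X)$, then
\[
J(u)\xi=c\big(i_*(\gamma\cdot i^!\xi)\big)=c\big((i_*\gamma)\xi\big)=s\,c\xi.
\]
If $u$ is arbitrary and $Y$ maps to $X^H$, the self-intersection formula gives $\gamma\cdot i^!\xi=(i^*i_*\gamma)\xi=s\xi$. So $J(u)$ restricts to $su$. Thus $s$ kills the kernel and the cokernel of the restriction map.

In general, choose a $T$-quasi-projective envelope $X'\to X$. Then $X'\times_XX'$ is also $T$-quasi-projective. As in \cite[Lemma 3.5]{Go}, the map $X'^H\to X^H$ is an envelope, since $H$ acts trivially on any birational lift of a subvariety of $X^H$. Now compare the second sequences of (K3) for these two envelopes.
\end{proof}

For $u\in\K(X^T)$, let $\tilde u\in S^{-1}\K(X)$ be the element that restricts to $u$. It acts on $S^{-1}K^T(Y)$ for every $Y\to X$. If $u$ extends to a class on a closed invariant subscheme containing $X^T$, then $\tilde u$ restricts to that class, by Theorem \ref{loc.thm}.

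The next lemma is a form of the coprimality argument in \cite[Section 5]{VV}. It is the reason why no integers have to be inverted.

\begin{lem}\label{alg.lem}
Let $A$ be an abelian group, and let $x\in S^{-1}A[\Delta]$. Suppose that $x\in S_H^{-1}A[\Delta]$ for every subtorus $H$ of codimension one. Then $x\in A[\Delta]$.
\end{lem}

\begin{proof}
If $\psi$ has infinite order in an abelian group $G$, then $1-e^\psi$ acts injectively on $A[G]$, because no nonempty finite subset of $G$ is stable under translation by $\psi$. In particular, the modules in the statement are submodules of $S^{-1}A[\Delta]$.

By induction on the number of factors in a denominator, we may assume that $y=(1-e^\chi)x$ lies in $A[\Delta]$ for some $\chi\ne0$. Let $H$ be the subtorus of codimension one contained in $\ker\chi$, and choose $s\in S_H$ with $sx\in A[\Delta]$. Then $s$ kills the class of $y$ in $A[\Delta]/(1-e^\chi)=A[\Delta/\Z\chi]$. A character that is nontrivial on $H$ has infinite order in $\Delta/\Z\chi$. So the class of $y$ is zero, and $x\in A[\Delta]$.
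\end{proof}

\begin{prop}\label{test.prop}
Let $X$ have enough limits, and let $u\in\K(X^T)$. Suppose that
\begin{equation}\label{test.eq}
q_*(\tilde u\,\xi)\in K^T(F)\qquad\text{for all }\xi\in K^T(W)
\end{equation}
whenever $H$ is a subtorus of codimension one, $F$ is a scheme with trivial action, and $W\subset X^H\times F$ is a closed invariant subscheme whose projection $q:W\to F$ is proper. Then $u$ extends to $X$.
\end{prop}

\begin{proof}
We first show that \eqref{test.eq} holds for every $W\to X$ with a proper map $q$ to a scheme $F$ with trivial action. We may replace $W$ by its image in $X\times F$. For each $H$, some multiple of $\xi$ by an element of $S_H$ comes from $W^H$, by (K4). Hence $q_*(\tilde u\,\xi)\in S_H^{-1}K^T(F)$, and Lemma \ref{alg.lem} applies with $A=K(F)$.

Now choose $s\in S$ and $c\in\K(X)$ with $i_T^*c=su$. Let $Y$ be a model proper over $X$, and let $\xi\in K^T(Y)$. In the notation of Proposition \ref{model.prop},
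\[
\Phi(c\xi)=q_*(c\,p^!\xi)=s\,q_*(\tilde u\,p^!\xi)\in sK^T(Y^T).
\]
Since $\Phi$ is an isomorphism, $c\xi\in sK^T(Y)$. Proposition \ref{div.prop}(ii) gives $c=sd$ with $d\in\K(X)$. Then $s(i_T^*d-u)=0$. Proposition \ref{div.prop}(i), applied to $X^T$, gives $i_T^*d=u$.
\end{proof}

\begin{thm}\label{cs.thm}
Let $X$ be a $T$-scheme with enough limits, over any field. Then $i_T^*:\K(X)\to\K(X^T)$ is injective, and
\[
{\rm Im}\,i_T^*=\bigcap_H{\rm Im}\big[\K(X^H)\to\K(X^T)\big],
\]
where $H$ ranges over the subtori of codimension one.
\end{thm}

\begin{proof}
Each element of the kernel is killed by some $s\in S$, by Theorem \ref{loc.thm}. So the kernel is zero, by Proposition \ref{div.prop}(i). The image is clearly contained in the intersection. Conversely, suppose that $u$ extends to $u_H\in\K(X^H)$ for each $H$. Then $\tilde u$ acts as $u_H$ on schemes over $X^H$. So \eqref{test.eq} holds, and $u$ extends to $X$.
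\end{proof}

\section{GKM theory for families of invariant curves}

\begin{dfn}
A {\bf family of invariant curves} in $X$ is a diagram of $T$-schemes
\[
X\xleftarrow{\ f\ }C\xrightarrow{\ \pi\ }E
\]
in which $\pi$ is flat and proper with one-dimensional fibres, $T$ acts trivially on $E$, and some subtorus of codimension one acts trivially on $C$. For $u\in\K(X^T)$, put
\[
\int_{C/E}u=\pi_*\circ f^*\tilde u\circ\pi^*\ \in\ S^{-1}\K(E).
\]
We say that this integral {\bf has no poles} if it lies in $\K(E)$.
\end{dfn}

Here $\K(E)$ embeds in $S^{-1}\K(E)$ by Proposition \ref{div.prop}(i). If $E$ is smooth, it is the ring $K(E)\otimes R$.

\begin{thm}\label{gkm.thm}
Let $X$ be a $T$-scheme with enough limits, over any field. There are finitely many families of invariant curves $C_j\to E_j$ in $X$ such that, for every $u\in\K(X^T)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $u$ extends to $X$;
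\item $\int_{C/E}u$ has no poles for every family of invariant curves in $X$;
\item $\int_{C_j/E_j}u$ has no poles for every $j$.
\end{enumerate}
\end{thm}

\begin{proof}
We first construct the families. Let $X_1$ be the union of the $X^H$, for $H$ of codimension one. Only finitely many stabilizers occur in $X$, so $X_1$ is closed.

Let $V\subset X_1$ be an invariant subvariety not contained in $X^T$, and choose a modification $\nu:V'\to V$. Embed $V'$ in $Q=\P(M)$ so that it meets the dense torus, and apply Lemma \ref{hilb.lem}(i) to its closure $\overline{V'}$. The general orbit in $V'$ has dimension one, so $\dim T'=1$. We obtain a flat family of curves $U\subset\overline{V'}\times B$ over $B$. Let $E\subset B$ be the open set, possibly empty, over which the fibres lie in $V'$. Then $C=U|_E$ is a family of invariant curves in $X$.

Choose a dense open set $B_1\subset B^\circ$ such that $T'\times B_1$ lies in $V'$ and $\nu$ maps it isomorphically onto an open set $V^\circ\subset V$. By Noetherian induction, finitely many of the sets $V^\circ$ cover $X_1\setminus X^T$. The corresponding families are the $C_j\to E_j$.

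The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. Assume (c), and let $W\subset X^H\times F$ be as in Proposition \ref{test.prop}. By (K2), it is enough to find, for each invariant subvariety $W_1\subset W$, a proper birational map $W_2\to W_1$ such that the image of $[\O_{W_2}]$ satisfies \eqref{test.eq}. If $W_1\subset X^T\times F$, we take $W_2=W_1$, on which $\tilde u$ acts as $u$.

Otherwise, the generic point of $W_1$ projects into one of the chosen sets $V^\circ=T'\times B_1$. Then $W_1\subset V\times F$, and
\[
W_1\cap(V^\circ\times F)=T'\times D_1
\]
for a subvariety $D_1\subset B_1\times F$. Let $D$ be the closure of $D_1$ in $B\times F$. The projection $r:D\to F$ is proper. Put $W_2=U\times_BD$. By \eqref{dense.eq}, it is a variety in which $T'\times D_1$ is dense.

The preimage $W_1'$ of $W_1$ in $V'\times F$ is proper over $F$, so it is closed in $\overline{V'}\times F$. It contains the image of $T'\times D_1$, and hence the image of $W_2$. It follows that $D$ maps into $E$, that $W_2=C\times_ED$, and that $W_2\to W_1$ is proper and birational. If $\xi\in K^T(W)$ is the image of $[\O_{W_2}]=\pi^*[\O_D]$, then
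\[
q_*(\tilde u\,\xi)=r_*\Big(\Big(\int_{C/E}u\Big)[\O_D]\Big).
\]
This lies in $K^T(F)$ by (c). Proposition \ref{test.prop} now gives (a).
\end{proof}

Theorems \ref{cs.thm} and \ref{gkm.thm} together give the exact sequence (III) of the introduction.

\begin{cor}\label{gkm.cor}
Let $k$ be algebraically closed, of any characteristic. Let $X$ be $T$-skeletal with enough limits. Then $\K(X)$ is the ring of tuples $(u_x)\in\prod_{x\in X^T}R$ such that
\[
u_x\equiv u_y\mod 1-e^{-\chi}
\]
whenever a one-dimensional orbit with character $\chi$ has complete closure with end points $x$ and $y$.
\end{cor}

\begin{proof}
In the construction above, each $V$ is the closure of a one-dimensional orbit, and we take $V'$ to be its normalization. If $V$ is not complete, then $E$ is empty. If $V$ is complete, then $E$ is a point and $C=\P^1$. The localization formula on $\P^1$ gives
\[
\int_{C/E}u=\frac{u_x}{1-e^{-\chi}}+\frac{u_y}{1-e^{\chi}}=u_y+\frac{u_x-u_y}{1-e^{-\chi}}.\qedhere
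\]
\end{proof}

The next example shows that the integrals over families cannot be replaced by Euler characteristics.

\begin{ex}\label{elliptic.ex}
Let $k=\mathbb C$ and $T=\G$, so that $R=\Z[t^{\pm1}]$. Let $E$ be an elliptic curve, and let $p,q\in E$ differ by a point of order $n\ge2$. Choose a rational function $\varphi$ on $E$ with divisor $np-nq$. Let $T$ scale the coordinate $z$ of $\P^1$, and let $C$ be the blow-up of $E\times\P^1$ at $(p,0)$ and $(q,\infty)$.

The functions $z^n$ and $z^n/\varphi$ define a morphism $C\to\P^1\times\P^1$. The only curves it contracts are the strict transforms of $E\times0$ and $E\times\infty$. Let $f:C\to X$ be its Stein factorization. Then $X$ is a normal projective surface with four fixed points. Two are the images of the contracted curves. The other two, $x_p$ and $x_q$, are the images of the nodes of the fibres of $C\to E$.

Let $u$ have the value $1-t$ at $x_p$, the value $t-1$ at $x_q$, and the value $0$ at the other two points. The tangent weights of $C$ at both nodes are $t$ and $t^{-1}$, so
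\[
\int_{C/E}u=\frac{[\O_p]-[\O_q]}{1-t^{-1}}.
\]
Since $[\O_p]\ne[\O_q]$ in $K(E)$, this has a pole. So $u$ does not extend to $X$.

However, $\chi(X,\tilde u\,\xi)\in R$ for every $\xi\in K^T(X)$. Indeed, this Euler characteristic is zero for $\xi=f_*[\O_C]$, by the displayed formula. It lies in $R$ for the fixed points. It also lies in $R$ for the normalizations of the invariant curves, because these have weight $t^{\pm1}$ and $1-t$ divides every $u_x$. By (K2), these classes generate $K^T(X)$.

In particular, the Kronecker map $\K(X)\to{\rm Hom}_R(K^T(X),R)$ is not surjective, although $X^T$ is finite. Compare \cite[Theorem 6.1]{AP}.
\end{ex}

\section{Further remarks}

\noindent(1) \emph{The hypothesis on limits.}
Theorems \ref{cs.thm} and \ref{gkm.thm} fail for general $T$-schemes, even if every orbit closure contains a fixed point. Let $T=\G^2$ act on
\[
X=(\P^1\times\P^1)\setminus\{(0,\infty),(\infty,0)\}.
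\]
For $H$ of codimension one, $X^H$ is either $X^T$ or two disjoint affine lines. So the class $(1,0)\in R^2=\K(X^T)$ extends to every $X^H$. It does not extend to $X$, since a class in $K_T(X)$ has the same rank at both fixed points.

For schemes proper over an affine $T$-scheme, the hypothesis is sharp in the following sense. \emph{Such a scheme $X$ has enough limits if and only if the conclusion of Theorem \ref{cs.thm} holds for all its closed invariant subschemes.}

These subschemes inherit enough limits, which gives one direction. For the other, we may assume that $X$ is a variety with a proper surjection onto an affine $T$-variety $A$. If the cone spanned by the weights of $\O(A)$ contains no line, then a full-dimensional cone of one-parameter subgroups has limits on $A$, and hence on $X$. Otherwise there are nonzero functions $a$ and $b$ on $A$ with opposite nonzero weights. The invariant function $ab:X\to\A^1$ has a nonempty fibre over some closed point other than $0$. This fibre has no fixed points, so injectivity fails for it.

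\medskip
\noindent(2) \emph{Reconstruction from the strata.}
For smooth $T$-schemes, Vezzosi and Vistoli have a substitute for the CS property that needs no hypothesis on limits. The ring $K_T(X)$ embeds, with an explicit image, in the product of the rings of the loci where the stabilizer has constant dimension \cite[Theorem 1]{VV}. One might hope for the same statement for $\K(X)$ and arbitrary $X$. It is false: already injectivity fails.

Let $T=\G$ act on $\P^4$ with weights $0,0,0,1,-1$ on the coordinates $a,b,c,x,y$. Let $\overline X$ be the quadric cone $xy=ab$, with vertex $v$. Let $X$ be the complement in $\overline X$ of the four coordinate points other than $v$. Then $X^T$ consists of two affine lines through $v$. \emph{There is a nonzero class in $\K(X)$ that vanishes on both $X^T$ and $X\setminus X^T$.}

To see this, let $\overline Y\to\overline X$ be the small resolution obtained by blowing up the plane $a=x=0$. Let $\Theta\simeq\P^1$ be the exceptional curve, and let $Y$ be the preimage of $X$. One chart of $\overline Y$ is given by $c=1$, $x=wa$, $b=wy$. Its coordinates $a,w,y$ have weights $0,1,-1$, and $\Theta=\{a=y=0\}$. There is a symmetric chart at the other fixed point of $\Theta$.

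At both fixed points, the normal bundle of $\Theta$ has a trivial weight. Hence $[\O_\Theta]\in K_T(Y)$ vanishes on $\Theta^T$, and so on $\Theta$. By Kimura's sequence \cite[Proposition 5.4]{AP}, a class on $Y$ descends to $X$ when its restriction to $\Theta$ is pulled back from $v$. So $[\O_\Theta]$ descends to a class $\gamma\in\K(X)$, which vanishes at $v$ and on $X\setminus v$. By homotopy invariance, $\gamma$ vanishes on each of the two fixed lines. By (K3), it vanishes on $X^T$.

Suppose that $\gamma=0$. By (K1), the class $[\O_\Theta]\in K_T(\overline Y)$ is then an $R$-combination of the classes of the four deleted points. Restrict this relation to the closure $\ell\simeq\P^1$ of $\{w=y=0\}$. The curve $\ell$ is fixed by $T$, so $K_T(\ell)=R\oplus R[{\rm pt}]$. The class $[\O_\Theta]$ restricts to $(1-t^{\pm1})[{\rm pt}]$. Exactly one deleted point lies on $\ell$, and its class restricts to $(1-t)(1-t^{-1})[{\rm pt}]$. So $(1-t)^2$ would divide $1-t$, which is absurd.

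\appendix
\section{Recognizing operational classes}

The following is a $K$-theoretic relative of \cite[Theorem 17.1]{Fu}. Note that compatibility with general flat pullbacks is part of the conclusion. In characteristic zero, it is known through resolution of singularities that smooth pullbacks suffice \cite[Section 2]{AGP}.

\begin{prop}\label{crit.prop}
Let $d$ be a family of $R$-linear endomorphisms of the groups $K^T(Y)$, one for each $Y\to X$. Suppose that $d$ commutes with proper pushforward, with open restriction, with the maps $\sigma^!$, and with pullback along the projections $Y\times\P(M)\to Y$. Then $d\in\K(X)$.
\end{prop}

We need two lemmas. The first uses the splitting principle for complexes, as in \cite{Ro}.

\begin{lem}\label{complex.lem}
Let $d$ be as in Proposition \ref{crit.prop}. Let $Y$ be a scheme over $X$, and let $\cE$ be a bounded complex of vector bundles on $Y$ that is exact outside a closed invariant subscheme $W$. Then $d$ commutes with the map
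\[
K^T(Y)\to K^T(W),\qquad[\cF]\mapsto\sum_i(-1)^i[H_i(\cE\otimes\cF)].
\]
\end{lem}

\begin{proof}
The map commutes with proper pushforward. By (K2), we may assume that $Y$ is a $T$-quasi-projective variety, and we may replace $Y$ by any modification.

On some dense invariant open set, a given vector bundle is a sum of line bundles. Indeed, take an invariant affine open set and invert all nonzero homogeneous functions. Every graded module over the resulting ring has a homogeneous basis. A complete flag defined on a dense invariant open set extends to the closure of that set in the flag bundle, and this closure is a modification of $Y$.

If $W=Y$, we may thus assume that each $\cE_i$ has a complete flag. The map is then a combination of multiplications by line bundles. These commute with $d$, by the case $\sigma=0$.

Suppose that $W\ne Y$. On a dense invariant open subset of $Y\setminus W$, choose complete flags in the kernels $\cK_i\subset\cE_i$ of the differentials. Together with the isomorphisms $\cE_i/\cK_i\simeq\cK_{i-1}$, they give complete flags in the $\cE_i$. After a modification, these flags extend to $Y$, and in particular so do the subbundles $\cK_i$. By continuity, the differentials induce maps $\cE_i/\cK_i\to\cK_{i-1}$ that preserve the flags. Outside $W$ these maps are isomorphisms, since there the $\cK_i$ are still the kernels.

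So $\cE$ has a filtration whose quotients are two-term complexes of line bundles $L'\to L''$, exact outside $W$. Such a complex acts as $\pm[L'']\,\sigma^!$, where $\sigma$ is the corresponding section of $L''\otimes L'^{-1}$. This commutes with $d$.
\end{proof}

The second lemma is an equivariant form of a flattening argument of Kerz, Strunk and Tamme \cite[Section 6]{KST}. It is needed because the source of a flat map need not embed in a smooth scheme.

\begin{lem}\label{flat.lem}
Let $Y$ be a $T$-quasi-projective variety, and let $W\to Y$ be a morphism.
\begin{enumerate}[(i)]
\item Let $\cG$ be a coherent sheaf on $W$. For some modification $Y'\to Y$, the pullback of $\cG$ to $W\times_YY'$ has Tor-dimension at most $1$ over $Y'$.
\item Let $W$ be flat over $Y$, and let $\cG$ be a bounded complex with coherent cohomology and finite Tor-dimension over $Y$. For some modification $Y'\to Y$, the cohomology sheaves of the derived pullback of $\cG$ have Tor-dimension at most $1$ over $Y'$.
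\item A sheaf of Tor-dimension at most $1$ over $Y$ is Tor-independent of every modification of $Y$. In particular, the properties in (i) and (ii) persist under further modification.
\end{enumerate}
\end{lem}

\begin{proof}
For (iii), take locally a flat resolution of length one over $\O_Y$. It exhibits $\Tor_1^Y(\cG,\O_{Y'})$ as a torsion submodule of a flat $\O_{Y'}$-module, so this module vanishes.

Assertions (i) and (ii) can be checked on a smooth cover of $W$. Let $W_0$ be the disjoint union of a finite affine open cover of $W$, not necessarily invariant. The action map $T\times W_0\to W$ is an equivariant smooth cover by an affine $T$-scheme. That scheme is closed in $Y\times M$ for some representation $M$. Pushing forward, we may assume that $W=Y\times M$.

Now $\cG$ is the cokernel of a map of vector bundles in case (i). In case (ii) it is perfect, since $W$ is smooth over $Y$ \cite[Exp.~III]{SGA6}, so it is a bounded complex of vector bundles. It suffices to show that, for a map $\alpha$ of vector bundles on $W$, the image of the pullback of $\alpha$ is flat over $Y'$ for some modification, and hence for every further one. Indeed, kernels are then flat as well, so cokernels and cohomology sheaves have flat resolutions of length one.

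Extend ${\rm Im}\,\alpha$ to a coherent sheaf $\mathcal I$ on $Y\times\P(M\oplus k)$. It is flat over a dense invariant open set of $Y$, which therefore maps to the relative Quot scheme of $\mathcal I$. Let $Y'$ be a modification of the closure of the image. The universal quotient over $Y'$ is flat, and it equals the pullback of $\mathcal I$ modulo its $\O_{Y'}$-torsion. On $Y'\times M$, this is the image of the pullback of $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit.prop}]
\emph{Regular embeddings.} Let $i:P'\to P$ be a regular embedding, and let $Y$ be a scheme over $X$ with a morphism to $P$. To show that $d$ commutes with $i^!$, we may assume that $Y$ is $T$-quasi-projective, by (K2). The derived pullback of $i_*\O_{P'}$ to $Y$ is then a bounded complex of vector bundles, exact outside $Y\times_PP'$. This complex computes $i^!$, so Lemma \ref{complex.lem} applies.

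\smallskip
\emph{Flat morphisms.} Let $g:W\to Y$ be flat, with $Y$ over $X$. For any $Y'\to Y$, denote base change by a prime. Let $\cG$ be a bounded complex on $W'$ with coherent cohomology and finite Tor-dimension over $Y'$. It defines a map
\[
\theta_\cG:K^T(Y')\to K^T(W'),\qquad[\cF]\mapsto[\cG\otimes^Lg'^*\cF].
\]
Call $\cG$ \emph{good} if $\theta_\cG$ commutes with $d$. If two terms of an exact triangle are good, so is the third. We prove the following by Noetherian induction on a reduced closed invariant subscheme $A\subset W$: \emph{for every $Y'$, every such $\cG$ supported on $A'$ is good.} The case $\cG=\O_W$ is what we need.

For $b:Y''\to Y'$ proper, flat base change and the projection formula give $\theta_\cG\,b_*=b_*\,\theta_{Lb^*\cG}$. By (K2), it is therefore enough to show that, when $Y'$ is a $T$-quasi-projective variety, $\cG$ becomes good after some modification of $Y'$. By Lemma \ref{flat.lem}(iii), each of the reductions below is preserved by the later modifications.

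By Lemma \ref{flat.lem}(ii), we may assume that $\cG$ is a sheaf of Tor-dimension at most $1$ over $Y'$. Let $I$ be the ideal of $A$. By Lemma \ref{flat.lem}(i), we may assume that the finitely many quotients $\cG/I^j\cG$ also have Tor-dimension at most $1$. The same then holds for the sheaves $I^j\cG/I^{j+1}\cG$. Hence we may assume that $\cG$ is an $\O_{A'}$-module.

Let $\phi:\widetilde A\to A$ be the disjoint union of modifications of the components of $A$. It is an isomorphism outside a strictly smaller closed invariant subset $A_0$. Let $\widetilde\cG$ be the ordinary pullback of $\cG$ to $\widetilde A'$. By Lemma \ref{flat.lem}(i), we may assume that it has Tor-dimension at most $1$ over $Y'$. Then $R\phi'_*\widetilde\cG$ has finite Tor-dimension over $Y'$. The cone of $\cG\to R\phi'_*\widetilde\cG$ is supported on $A_0'$, so it is good by induction. It remains to show that $R\phi'_*\widetilde\cG$ is good.

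Since $\widetilde A$ is $T$-quasi-projective, $\widetilde A'$ is closed in an invariant open subscheme $\Omega$ of some $Y'\times\P(M)$. As $\Omega$ is smooth over $Y'$, the sheaf $\widetilde\cG$ is perfect on $\Omega$. By (K1), it has a finite resolution $\cE$ by vector bundles. By the projection formula, $\theta_{R\phi'_*\widetilde\cG}$ is the composite
\[
K^T(Y')\longrightarrow K^T(\Omega)\xrightarrow{\ \cE\otimes-\ }K^T(\widetilde A')\xrightarrow{\ \phi'_*\ }K^T(W').
\]
The first and last maps commute with $d$ by hypothesis. The middle one does by Lemma \ref{complex.lem}.
\end{proof}

\end{document}
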